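# Chain motifs in simple networks: Gaussian fluctuations and the effect of hubs

Claude

*Autonomous unpublished manuscript*

## Abstract

Cords, tails and handles are chains of vertices of degree two whose numbers are used to compare real networks with random ones. Their expected numbers were estimated by Villas Boas *et al.* for ensembles that allow self-connections and multiple connections. The present work treats uniformly random *simple* networks with prescribed degrees, with or without prescribed degree-degree correlations. The numbers of chains of fixed lengths are proved to be jointly Gaussian for large networks, with explicit covariances, whenever the degree distribution and its finite mean converge. Earlier theorems of this kind for simple networks required a finite second moment and did not allow prescribed correlations. The result also covers tree components, as anticipated by Janson. Finally, the leading correction to the mean caused by hubs is obtained. For scale-free networks with exponent $\gamma>2$, the uncorrected number of cords is wrong by a diverging number of standard deviations exactly when $\gamma\le 5/2$.

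## I. INTRODUCTION

Much of what is known about the local organization of complex networks comes from counting motifs and comparing the counts with those of a random ensemble [1]. Such a comparison needs the expected count, its variance and the shape of its distribution. These are hardest to obtain in the case of greatest practical interest, in which the network has hubs and two vertices can be joined only once.

Villas Boas, Rodrigues, Travieso and Costa [2] introduced the chain motifs called cords, tails, handles and rings. They estimated the expected number of each from the degree-degree correlations, and specialized the formulas to Erdős–Rényi and scale-free networks. Their calculation allows self-connections and multiple connections and has no error bounds. The variances needed for their Z-scores were obtained by rewiring.

Fluctuations have since been studied rigorously. Barbour and Röllin [3] proved a central limit theorem for local statistics of random multigraphs with given degrees. Janson [4,5] obtained such theorems for simple graphs, and Imai [6] recently added error bounds for the two shortest cords. The limit theorems for simple graphs assume a finite second moment of the degrees, so that the multigraph is simple with probability bounded away from zero. This excludes scale-free networks with $2<\gamma\le3$, including the case $\gamma=2.5$ examined in [2]. Janson remarked that his results probably hold without the assumption, but that different methods would be needed [4, Remark 2.4]. Without it, Bollobás and Riordan [7] controlled deviations proportional to the network size, and Gao and Ohapkin [8] estimated subgraph probabilities. Neither gives the law of the fluctuations.

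The current work removes the second moment assumption for chains and tree components (Theorem 1). It then obtains the Gaussian law under prescribed degree-degree correlations, together with an error bound for the formulas of [2] (Theorem 2). It also finds how hubs shift the expected numbers of chains (Theorem 3). The main tool is a bound showing that forcing or forbidding one edge changes an expected count by at most a constant, even when that edge joins two hubs.

The article first defines the motifs and the ensembles, and then proves this bound. The statistics of chains are derived next, followed by the analysis of uncorrelated networks and a discussion of Z-scores.

## II. CHAINS, PIECES, AND ENSEMBLES

Consider simple networks with $N$ vertices of degrees $k_v$. Let $N(k)=NP(k)$ be the number of vertices of degree $k$, and put

$$M=\sum_vk_v=N\langle k\rangle,\qquad \nu=\frac{\langle k^2\rangle}{\langle k\rangle},\qquad \Delta=\max_vk_v .$$

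Write $J$ for the sum of the $\Delta$ largest degrees. Limits refer to $N\to\infty$, and we assume

$$P(k)\to p_k\ \text{ for each }k,\qquad \langle k\rangle\to\mu=\sum_kkp_k\in(0,\infty).\tag{1}$$

It follows that $\limsup_N N^{-1}\sum_{k_v>K}k_v\to0$ as $K\to\infty$. Hence $\Delta$ and $J$ are $o(N)$. Nothing is assumed about $\nu$.

As in [2], a *chain* of length $m$ consists of $m$ consecutive edges whose inner vertices have degree 2 and whose extremities do not. It is a *cord*, a *tail* or a *handle* when two, one or none of its extremities have degree 1. A *ring* is a component that is a cycle. Their numbers are $N_C(m)$, $N_T(m)$, $N_H(m)$ and $N_R(m)$. Lengths are fixed throughout.

A wider family can be treated at no extra cost. Fix $\kappa\ge2$, and call a vertex *closed* if its degree is at most $\kappa$ and *open* otherwise. Cut each open vertex of degree $k$ into $k$ leaves, called *open ends*. The resulting components are the *pieces*. For $\kappa=2$ the pieces with edges are the chains and rings. For any $\kappa$, the pieces without open ends are components of the network.

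A piece type $H$ has $m(H)\ge1$ edges, $n_k(H)$ closed vertices of degree $k$ and $n_*(H)$ open ends. Let $\operatorname{aut}H$ count its automorphisms preserving the open ends, and let $X_H$ be the number of pieces of type $H$.

Two ensembles are of interest, each assumed nonempty and given the uniform distribution.

- **Uncorrelated ensemble:** all simple networks with the given degrees. This is the ensemble that rewiring is meant to sample.
- **Correlated ensemble:** those which also have a given number $L_{kk'}$ of edges between degrees $k$ and $k'$, for all $k,k'$ [9]. This fixes the correlations $P(k'|k)$.

Both will be reduced to a *constrained ensemble*. This consists of all simple graphs with given degrees that avoid a set $Q$ of forbidden pairs, the vertices being labelled closed or open. Let $N_k$ be the number of closed vertices of degree $k$, and $N_*$ the total degree of the open vertices. The *load* $\ell_v$ is $k_v$ plus the number of forbidden pairs at $v$. Here $N$ is only a scale parameter, and we require:

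1. $M/N\to\mu\in(0,\infty)$, $N_k/N\to p_k$ and $N_*/N\to p_*$.
2. $\max_v\ell_v=o(N)$, and for large $N$ we have $\sum_{\ell_v>K}k_v\le\varepsilon_KN$, where $\varepsilon_K\to0$ as $K\to\infty$.
3. Closed vertices have degree at most $\kappa$ and belong to no forbidden pair.

Condition 2 implies that **any $o(N)$ vertices have total degree $o(N)$**. The uncorrelated ensemble is the case $Q=\emptyset$, with $p_*=\sum_{k>\kappa}kp_k$. All estimates below are for large $N$, and they are uniform when $Q$ is replaced by a subset.

We identify a graph with its set of edges. A function $f$ is *Lipschitz* if $|f(G)-f(G')|\le|G\setminus G'|$ for graphs with the given degrees. Each $X_H$ is Lipschitz, because pieces are edge-disjoint and a piece of $G$ whose edges all lie in $G'$ is a piece of $G'$. A Lipschitz function extends to multigraphs with these degrees by the formula $\min_G[f(G)+|G\setminus\,\cdot\,|]$.

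## III. THE INFLUENCE OF ONE EDGE

A *pinning* $\tau=(R,A)$ is a satisfiable requirement that the pairs in $R$ be edges and those in $A\supseteq Q$ be non-edges. Other pairs are *free*. Write $\Pr_\tau$ and $\mathbb E_\tau$ for the conditioned ensemble. Let $r_v$ be $k_v$ minus the number of pairs of $R$ at $v$, and put $M_\tau=M-2|R|$. The pinning is *light* if $|R|\le M/4$ and $|A\setminus Q|\le\sqrt N$.

### A. Edge probabilities

The first lemma is a variant of Theorem 1 of Gao and Ohapkin [8]. Its proof, by the classical switching method, is included because the bijection is used again.

**Lemma 1.** *Uniformly over light pinnings and free pairs $xy$,*

$$\Pr\nolimits_\tau(xy\in G)\le\frac{3r_xr_y}{M},\qquad \Pr\nolimits_\tau(xy\in G)=(1+o(1))\frac{r_xr_y}{M_\tau+r_xr_y}.\tag{2}$$

*If $Q=\emptyset$ and $\tau$ involves a bounded number of pairs, the $o(1)$ is $O(J/M)$.*

*Proof.* Let $\mathcal G^+$ and $\mathcal G^-$ be the sets of graphs satisfying $\tau$ with and without the edge $xy$. Define

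$$S^+=\{(G,z,w):G\in\mathcal G^+,\ zw\in G\setminus R\},$$
$$S^-=\{(G,z,w):G\in\mathcal G^-,\ xz,yw\in G\setminus R\}.$$

Each graph of $\mathcal G^+$ occurs in $M_\tau$ triples, and each graph of $\mathcal G^-$ in $r_xr_y$ triples.

A triple in $S^+$ is *good* if $z,w\notin\{x,y\}$ and $xz,yw\notin G\cup A$. A triple in $S^-$ is *good* if $z\ne w$ and $zw\notin G\cup A$. Replacing $xy,zw$ by $xz,yw$ is a bijection between the two sets of good triples. If $a$ and $b$ are the fractions of bad triples in $S^+$ and $S^-$ (zero for an empty set), then

$$|\mathcal G^+|\,M_\tau(1-a)=|\mathcal G^-|\,r_xr_y(1-b).\tag{3}$$

In a bad triple of $S^+$, either $z$ or $w$ equals $x$ or $y$, or is joined to one of them in $G\cup A$. There are $o(N)$ such vertices, so $a=o(1)$. Equation (3) now gives the inequality in (2), with enough room for it to hold after three further pairs are pinned.

Apply this inequality successively to $xz$, $yw$ and $zw$. This gives

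$$b\le9\sum_{z,w}\frac{k_zk_w}{M^2}\left[\mathbf 1\{z=w\text{ or }zw\in R\cup A\}+\min\Big(1,\frac{3k_zk_w}{M}\Big)\right].\tag{4}$$

For each $z$ the indicator selects $o(N)$ vertices $w$, so its contribution is $o(1)$. The second term contributes $O(\varepsilon_K+K^2/M)$ for every $K$, as is seen by separating the pairs with a degree above $K$. Thus $b=o(1)$, and (2) follows.

In the last case of the lemma, $a=O(J/M)$ because only $O(\Delta)$ vertices are involved. The indicator in (4) contributes $O(\Delta/M)$. The terms with $z$ among the $\Delta$ largest degrees contribute $O(J/M)$. For any other $z$ we have $k_zk_w\le k_z\Delta\le J$, so these terms also contribute $O(J/M)$. ∎

### B. Bounded influence

Recursive bounds on the effect of pinning an edge are used in the study of $b$-matchings and related measures [10,11]. Here the degrees are exact and unbounded, and the recursion is applied to the failures of the switching.

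For a Lipschitz $f$, the *influence* of a free pair is

$$I(\tau,xy)=\big|\mathbb E_\tau[f\mid xy\in G]-\mathbb E_\tau[f\mid xy\notin G]\big|,$$

taken as zero if either event is impossible. Pinning $xy$ either way changes $\mathbb E_\tau f$ by at most $I(\tau,xy)$.

**Lemma 2.** *If $|R|\le M/5$ and $A=Q$, every influence is at most 5.*

*Proof.* Let $I_j$ be the largest influence over pinnings with $|R|\le M/5+4j$ and $|A\setminus Q|\le4j$. These pinnings are light for $j\le\lceil\log_2M\rceil$.

Take one of them and a free pair $xy$. Let $f_\pm$ be the means of $f$ over $S^\pm$. They are the two conditional means in the definition of $I$, since all graphs in $\mathcal G^\pm$ occur equally often. Let $g_\pm$ be the means over the good triples. The bijection replaces two edges, so $|g_+-g_-|\le2$.

Partition $S^+$ according to $(z,w)$ and the presence of $xz$ and $yw$. Each cell is entirely good or entirely bad. Each is obtained from $\mathcal G^+$ by pinning at most three further pairs, so the mean of $f$ on it is within $3I_{j+1}$ of $f_+$. Averaging over the bad cells gives

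$$|g_+-f_+|\le\frac{3a}{1-a}I_{j+1}.$$

Partitioning $S^-$ according to $(z,w)$ and the presence of $zw$ gives the same bound for $|g_--f_-|$, with $b$ in place of $a$. Since $a,b=o(1)$,

$$I_j\le2+\tfrac12I_{j+1}.$$

All influences are at most $M$. Iterating $\lceil\log_2M\rceil$ times yields $I_0\le5$. ∎

Two consequences will be used.

*Forbidding a pair.* Adding $xy$ to $Q$ changes $\mathbb Ef$ by $\Pr(xy\in G)$ times an influence. The change is therefore at most

$$15\,k_xk_y/M.\tag{5}$$

*Revealing edges.* Suppose that we repeatedly choose a vertex $x$, as a function of what has been seen, and reveal a uniformly random new edge at $x$. A given history has the same probability, $\prod1/r_x$, for every graph containing its edges. The conditional law thus remains that of a pinning $(R,Q)$. If at most $n_0\le M/5$ edges are revealed, the conditional mean of $f$ is a martingale with increments at most 5. By Azuma's inequality, its final value $Y$ satisfies

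$$\operatorname{Var}Y\le25n_0,\qquad\Pr(|Y-\mathbb Ef|\ge t)\le2e^{-t^2/(50n_0)}.\tag{6}$$

## IV. STATISTICS

### A. Rings

Write $(n)_j=n(n-1)\cdots(n-j+1)$. There are $(N_2)_m/(2m)$ possible rings of length $m\ge3$ on the closed vertices. By Lemma 1, each is present with probability $(1+o(1))(2/M)^m$. Distinct rings are disjoint, so the same computation gives all joint factorial moments. The numbers of rings therefore converge to independent Poisson variables with means

$$\frac1{2m}\Big(\frac{2p_2}{\mu}\Big)^m,\qquad m\ge3.\tag{7}$$

This agrees with the finite-variance result in [4]. It is half the value in [2], because a ring can be traversed in two directions.

### B. Pieces

For tree types $H$ and $H'$, define

$$\lambda_H=\frac{p_*^{\,n_*(H)}\prod_{k\le\kappa}(k!\,p_k)^{n_k(H)}}{\mu^{m(H)}\operatorname{aut}H},\tag{8}$$

$$\Gamma_{HH'}=\frac{2m(H)m(H')}{\mu}-\sum_{k\in\{1,\dots,\kappa,*\}}\frac{n_k(H)n_k(H')}{p_k},\qquad \Sigma_{HH'}=\lambda_H\delta_{HH'}+\lambda_H\lambda_{H'}\Gamma_{HH'}.\tag{9}$$

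Terms with zero numerator are omitted. Without open ends, this is the covariance found by Janson [4] under a finite second moment.

**Theorem 1.** *Consider a constrained ensemble, for instance the uncorrelated ensemble under (1). For any finite family of tree types with $\lambda_H>0$, the vector $(X_H-\mathbb EX_H)/\sqrt N$ converges, in distribution and with all moments, to a centered Gaussian vector with covariance $\Sigma$. Moreover, there are constants $C,c>0$ such that every Lipschitz $f$ satisfies*

$$\Pr\big(|f-\mathbb Ef|\ge t\sqrt N\big)\le Ce^{-ct^2}.\tag{10}$$

The proof first treats bounded loads and then removes the hubs.

#### 1. Bounded loads

Assume $\ell_v\le K$ for all $v$. For later use we allow a third label, *spent*. Spent vertices contribute to $M$ but not to $N_k$ or $N_*$, and pieces containing them are not counted. The following argument does not use Condition 3.

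We start with the configuration model, in which the $M$ half-edges are paired uniformly at random. Three published facts are needed.

- Lipschitz functions satisfy (10) in this model [7, Lemma 8].
- For bounded degrees, the outcome is simple with probability bounded away from zero, and is then uniform among simple graphs (see [5, Sec. 1]).
- For bounded degrees, the outcome can be coupled with the uniform simple graph so that the number of edges in which they differ is bounded in probability [5, Theorems 2.1 and 3.2].

We use factorial moments of order $\sqrt N$, an idea found in [12]. In this computation $\lambda_H$ is evaluated at the finite-$N$ densities. For a vector $j=(j_H)$, put $\hat m=\sum_Hj_Hm(H)$ and $\hat n_k=\sum_Hj_Hn_k(H)$. Distinct pieces use disjoint closed vertices and disjoint half-edges. Choosing these and then pairing them gives

$$\mathbb E\prod_H(X_H)_{j_H}=\frac{(N_*)_{\hat n_*}\prod_{k\le\kappa}(N_k)_{\hat n_k}(k!)^{\hat n_k}}{\prod_H(\operatorname{aut}H)^{j_H}\ \prod_{i=1}^{\hat m}(M-2i+1)}=:\rho(j)\prod_H(N\lambda_H)^{j_H}.$$

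In particular $\mathbb EX_H=N\lambda_H+O(1)$. Expanding the logarithms shows that, uniformly for $|j|=\sum_Hj_H=O(\sqrt N)$,

$$\rho(j)=\exp\Big(\frac{j^{\mathsf T}\Gamma j}{2N}+o(1)\Big).\tag{11}$$

For every $j$ we have $\rho(j)\le e^{\hat m}$. Indeed, the factors $(M-2i+1)/M$ decrease with $i$, and the geometric mean of all $M/2$ of them is at least $1/e$.

Take $t_H>0$ and put $u_H=e^{t_H/\sqrt N}-1$. Let $\xi_H$ be independent Poisson variables with means $N\lambda_Hu_H$. The binomial expansion of $\prod_H(1+u_H)^{X_H}$ gives

$$\mathbb E\,e^{\sum_Ht_HX_H/\sqrt N}=e^{N\sum_H\lambda_Hu_H}\,\mathbb E\rho(\xi).$$

Here $\xi_H/\sqrt N\to\lambda_Ht_H$ in probability. Also $\Pr(|\xi|=s)\le(C\sqrt N/s)^s$ and $\rho(j)\le e^{C|j|}$. Hence the values $|\xi|>D\sqrt N$ contribute $o(1)$ to $\mathbb E\rho(\xi)$ if $D$ is a large constant. By (11),

$$\mathbb E\,e^{\sum_Ht_H(X_H-\mathbb EX_H)/\sqrt N}\to e^{t^{\mathsf T}\Sigma t/2}.$$

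By (10), the normalized vector is tight and each subsequential limit has an entire moment generating function. That function agrees with the Gaussian one on an open set of real $t$, hence everywhere. This proves the limit in the configuration model.

The coupling transfers the limit to the uniform simple graph. Next we forbid the $O(N)$ pairs of $Q$ one at a time. The real and imaginary parts of $e^{it\cdot X/\sqrt N}$ have Lipschitz constant $O(N^{-1/2})$. By (5) their expectations change by $O(N^{-1/2})$ in total, so the limit is unchanged.

Finally, Lemma 1 shows that $Q$ is avoided with probability at least $(1-3K^2/M)^{|Q|}$, which is bounded away from zero. The constrained ensemble is thus the configuration model conditioned on an event of probability bounded away from zero, and it inherits the Gaussian tails. Consequently all moments converge, the mean moves by $o(\sqrt N)$, and we may center at the constrained mean. This proves Theorem 1 for bounded loads.

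#### 2. Removing the hubs

Let $h$ be the largest $m(H)$ in the family. Fix a large $K\ge\kappa$ and call $v$ a *hub* if $\ell_v>K$. By Condition 3, hubs are open.

We reveal edges in $h$ rounds. The first round reveals all edges at hubs. Each later round reveals all edges at the closed vertices already met. At most

$$n_0=(2\kappa+1)^h\varepsilon_KN$$

edges are revealed, and $n_0\le M/5$ if $K$ is large.

A piece that is partly revealed gains at least one edge in the next round. Every piece with at most $h$ edges is therefore revealed entirely or not at all. Label as spent the closed vertices that have been met.

Each revealed edge has an endpoint with no remaining degree, so it creates no new forbidden pair. The unrevealed edges thus form a constrained ensemble with loads at most $K$. Moreover, $X_H$ is a known number plus the count of type $H$ in that ensemble.

For every outcome of the rounds, the remaining densities differ from the original ones by $O(\varepsilon_K)$, and so does $\Sigma$. Let $Y$ be the conditional mean of the vector $X$ after the rounds. Apply the bounded case along subsequences on which the remaining densities converge. This gives, uniformly over outcomes,

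$$\mathbb E\big[e^{it\cdot(X-Y)/\sqrt N}\mid\text{rounds}\big]=e^{-t^{\mathsf T}\Sigma t/2}+O(\varepsilon_K)+o(1),$$

with the $O$-constant independent of $K$. By (6), $\operatorname{Var}Y_H=O(\varepsilon_KN)$. Therefore

$$\limsup_N\Big|\mathbb E\,e^{it\cdot(X-\mathbb EX)/\sqrt N}-e^{-t^{\mathsf T}\Sigma t/2}\Big|=O(\sqrt{\varepsilon_K}).$$

The left side does not depend on $K$, so it vanishes.

For (10), keep $K$ fixed and write $f-\mathbb Ef=(f-Y)+(Y-\mathbb Ef)$, where $Y$ is now the conditional mean of $f$. The first term has Gaussian tails by the bounded case, and the second by (6). The convergence of moments follows. ∎

### C. Cords, tails, and handles

Take $\kappa=2$ and assume $p_1,p_2,p_*>0$. Equations (8) and (9) apply with $m(H)=m$ and the following values.

| Chain of length $m$ | $v_H=(n_1,n_2,n_*)$ | $\lambda_H$ |
|---|---|---|
| Cord | $(2,\,m-1,\,0)$ | $p_1^2(2p_2)^{m-1}/(2\mu^m)$ |
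| Tail | $(1,\,m-1,\,1)$ | $p_1p_*(2p_2)^{m-1}/\mu^m$ |
| Handle | $(0,\,m-1,\,2)$ | $p_*^2(2p_2)^{m-1}/(2\mu^m)$ |

For example, the number of cords has

$$\frac{\operatorname{Var}N_C(m)}{N}\to\lambda_H+\lambda_H^2\left[\frac{2m^2}{\mu}-\frac4{p_1}-\frac{(m-1)^2}{p_2}\right].\tag{12}$$

The matrix $\Sigma$ is positive definite for every finite family of chains. To see this, put $D=\operatorname{diag}(p_1,p_2,p_*)$ and $g=(\tfrac12,1,\tfrac12)^{\mathsf T}$, so that $m(H)=g\cdot v_H$. Summing geometric series over all chain types gives

$$B:=\sum_H\lambda_Hv_Hv_H^{\mathsf T}=D+\frac{4Dgg^{\mathsf T}D}{p_1+p_*}.$$

Since $\mu=p_1+2p_2+p_*$, direct multiplication shows that $B^{-1}=D^{-1}-2gg^{\mathsf T}/\mu$. Thus $\Gamma_{HH'}=-v_H^{\mathsf T}B^{-1}v_{H'}$, and

$$t^{\mathsf T}\Sigma t=\min_{\theta\in\mathbb R^3}\sum_H\lambda_H(t_H-\theta\cdot v_H)^2 .$$

If $t$ has finite support and this minimum is zero, then $\theta\cdot v_H=0$ for all long cords and handles. This forces $\theta=0$, and hence $t=0$.

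### D. Degree-degree correlations

In the correlated ensemble the numbers of chains of length 1 are fixed. Put $L_{2*}=\sum_{k>2}L_{2k}$, so that

$$P(1|2)=\frac{L_{12}}{2N(2)},\qquad P(2|2)=\frac{L_{22}}{N(2)},\qquad P(>\!2|2)=\frac{L_{2*}}{2N(2)}.$$

**Theorem 2.** *Assume (1), and suppose that $L_{12}/N$, $L_{22}/N$ and $L_{2*}/N$ have positive limits. In the correlated ensemble, the numbers of cords, tails and handles of lengths $m\ge2$, centered at their means and divided by $\sqrt N$, are asymptotically jointly Gaussian. Their covariances converge to those of Sec. IV C under the substitution*

$$m\mapsto m-1,\qquad(p_1,p_2,p_*,\mu)\mapsto\lim\frac1N\big(L_{12},L_{22},L_{2*},2N(2)\big).\tag{13}$$

*The means are*

$$\begin{aligned}\mathbb EN_C(m)&=\tfrac12L_{12}\,P(2|2)^{m-2}P(1|2)+O(\nu),\\ \mathbb EN_T(m)&=L_{12}\,P(2|2)^{m-2}P(>\!2|2)+O(\nu),\\ \mathbb EN_H(m)&=\tfrac12L_{2*}\,P(2|2)^{m-2}P(>\!2|2)+O(\nu).\end{aligned}\tag{14}$$

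*For $m\ge3$, $N_R(m)$ is asymptotically Poisson with mean $\lim P(2|2)^m/(2m)$.*

The main terms in (14) are the formulas of [2]. No assumption is made about the correlations among higher degrees.

*Proof.* Condition on the subgraph $F$ induced by the vertices of degree other than 2. This fixes the number $s_v$ of neighbors of degree 2 of each such vertex $v$. Every completion of $F$ with the right degrees has the right $L_{kk'}$, so the completion is uniform.

*A dual graph.* Form a graph $G^\circ$ whose vertices are the edges of $G$ outside $F$. Each vertex of degree 2 in $G$ becomes an edge of $G^\circ$, joining its two incident edges. Then $G^\circ$ has

- $L_{12}$ closed leaves;
- $L_{22}$ closed vertices of degree 2;
- $L_{2*}$ open leaves, in groups of size $s_v$, one group for each $v$ with $k_v>2$.

Let $Q$ consist of the pairs of open leaves in the same group. The network $G$ is simple exactly when $G^\circ$ is simple and avoids $Q$.

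Number the $s_v$ edges at each $v$, and number the $L_{22}$ edges between vertices of degree 2. A completion with such a numbering corresponds bijectively to a graph $G^\circ$ whose edges are labelled by the vertices of degree 2. The numbers of labellings, $L_{22}!\prod_vs_v!$ and $N(2)!$, are constant. Hence $G^\circ$ is uniform in a constrained ensemble with total degree $M^\circ=2N(2)$.

An open leaf in the group of $v$ has load $s_v\le k_v$. Condition 2 therefore holds uniformly in $F$. Chains of length $m\ge2$ in $G$ become chains of the same kind and length $m-1$ in $G^\circ$, and rings keep their length. Theorem 1 and Eq. (7) now give the stated limits conditionally on $F$, with centering at the conditional mean $\varphi(s)$ of each count.

*The means.* With $Q$ removed, the degrees are bounded, and Lemma 1 has relative error $O(1/N)$. Summing over possible paths gives the main terms of (14) with error $O(1)$. Restoring $Q$ changes each mean by at most $15|Q|/M^\circ$, by (5). Since $|Q|\le\sum_vk_v^2=\nu M$, this proves (14).

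*The centering.* It remains to prove that $\operatorname{Var}\varphi(s)=o(N)$. Given two possible vectors $s,s'$, choose their groups so that those of $v$ share $\min(s_v,s'_v)$ leaves. Start from the forbidden pairs within the shared parts and add the others one at a time. Equation (5) gives

$$|\varphi(s)-\varphi(s')|\le\frac{15}{M^\circ}\sum_{k_v>2}k_v|s_v-s'_v|.\tag{15}$$

Let $u,v$ have the same degree $k>2$. We use the neighbor exchange of the curveball algorithm [13]. Consider the other vertices adjacent to exactly one of $u$ and $v$. Condition on this set, and on everything except how it is divided between $u$ and $v$. All divisions into equal halves preserve the $L_{kk'}$, so they are equally likely.

If the set has $2n$ elements, of which $i\ge1$ have degree 2, the hypergeometric law gives

$$\mathbb E(s_u-s_v)^2=\frac{i(2n-i)}{2n-1}\le i\le2k.$$

For $i=0$ the difference is zero. The average of $s_u$ over the vertices of degree $k$ is the constant $L_{2k}/N(k)$. Jensen's inequality therefore gives $\operatorname{Var}s_v\le2k_v$.

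Now take $s'$ to be an independent copy of $s$ in (15). By Minkowski's inequality,

$$\sqrt{\operatorname{Var}\varphi(s)}\le\frac{30}{M^\circ}\sum_vk_v^{3/2}=O(\sqrt\Delta)=o(\sqrt N).\qquad∎$$

## V. THEORETICAL ANALYSIS FOR UNCORRELATED NETWORKS

Two hubs in a simple network can share at most one edge, so they attach more often to vertices of low degree than they would in a multigraph [14]. The effect on chains is measured by

$$\Lambda=\sum_{z,w}\frac{(k_zk_w)^2}{M(M+k_zk_w)},\tag{16}$$

where the sum is over all ordered pairs of vertices. We have $\Lambda\le\nu^2$, and the estimate used for (4) gives $\Lambda=O(J)$. Put

$$\tilde M=M+\Lambda,\qquad q_1=\frac{N(1)}{\tilde M},\qquad q_2=\frac{2N(2)}{\tilde M},\qquad q_*=1-q_1-q_2,\qquad\eta=\nu+\frac{\Lambda J}{M}.$$

Note that $\eta=\nu+o(\Lambda)$.

**Theorem 3.** *Assume (1), with $p_1,p_2>0$. In the uncorrelated ensemble,*

$$\begin{aligned}\mathbb EN_C(m)&=\tfrac12\tilde Mq_1^2\,q_2^{m-1}+O(\eta),\\ \mathbb EN_T(m)&=\tilde Mq_1q_*\,q_2^{m-1}+O(\eta),\\ \mathbb EN_H(m)&=\tfrac12\tilde Mq_*^2\,q_2^{m-1}-\tfrac12\Lambda\,\delta_{m1}+O(\eta).\end{aligned}\tag{17}$$

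Setting $\Lambda=0$ in the main terms gives the formulas of [2].

*Proof.* Let $\tau$ require a bounded number of edges among vertices of degree at most 2. Let $xy$ be a free pair of such vertices with $r_xr_y>0$. We estimate $a$ and $b$ in (3) more closely.

A vertex $z$ is an unpinned neighbor of $x$ or $y$ with probability $O(k_z/M)$. The expected total degree of these neighbors is $O(\nu)$, so $a=O(\nu/M)$.

The quantity $r_xr_yb$ is the sum over $z,w$ of the probability, given $\tau$ and $xy\notin G$, that $xz,yw\in G\setminus R$ and that $z=w$ or $zw\in G$. By the inequality in (2), the terms with $z=w$ or $\min(k_z,k_w)\le2$ contribute $O(\nu/M)$ to $b$. For every other term, three applications of Lemma 1 give the contribution

$$\Big(1+O\Big(\frac JM\Big)\Big)\frac{k_zk_w}{M^2}\cdot\frac{(k_z-1)(k_w-1)}{M+(k_z-1)(k_w-1)}.$$

Replacing $(k_z-1)(k_w-1)$ by $k_zk_w$ changes the last fraction by at most $(k_z+k_w)/M$, and the sum by $O(\nu/M)$. Restoring the omitted pairs in (16) also costs $O(\nu/M)$. Hence $b=\Lambda/M+O(\eta/M)$. Since $\Lambda^2/M=O(\eta)$, Eq. (3) yields

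$$\Pr\nolimits_\tau(xy\in G)=\frac{r_xr_y}{\tilde M}\Big(1+O\Big(\frac\eta M\Big)\Big).\tag{18}$$

Let $W_{ij}(m)$ be the expected number of directed non-backtracking walks with $m$ edges, inner degrees 2, and end degrees $i$ and $j$. Suppose first that $i,j\in\{1,2\}$. Walks that repeat a vertex lie on rings and contribute $O(1)$. For the others, multiplying (18) along the walk and summing gives

$$W_{ij}(m)=\tilde Mq_iq_jq_2^{m-1}+O(\eta).\tag{19}$$

Write $\bullet$ for an unrestricted end degree, and put $q_\bullet=1$. A walk ending at a vertex of degree 2 has exactly one continuation, so $W_{i\bullet}(m)=W_{i2}(m-1)$ for $m\ge2$, also when $i=\bullet$. Moreover $W_{i\bullet}(1)=iN(i)$ for $i=1,2$. Thus (19) extends to unrestricted ends, with the single exception $W_{\bullet\bullet}(1)=\tilde M-\Lambda$.

An end has degree greater than 2 when its degree is neither 1 nor 2. Subtracting these two cases from $\bullet$ replaces the factor for that end by $q_*$. Cords and handles are each counted in two directions, and (17) follows. ∎

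### A. Erdős–Rényi networks

Conditioned on its degrees, an Erdős–Rényi network belongs to the uncorrelated ensemble. When the degrees follow a Poisson law with bounded second moment, $\nu$ and $\Lambda$ are bounded. The formulas of [2], evaluated at the actual degree frequencies, are then correct to within $O(1)$. The conditional variances follow from (9) with $p_1=\mu e^{-\mu}$ and $p_2=\mu^2e^{-\mu}/2$.

### B. Scale-free networks

Take the law $p_k=k^{-\gamma}/\zeta(\gamma)$ of [2], with $\gamma>2$. Let $\lfloor N\sum_{j\ge k}p_j\rfloor$ vertices have degree at least $k$, and raise one degree by 1 if the sum is odd. These degrees satisfy (1), and are graphical for large $N$ by the Erdős–Gallai criterion. For $\gamma\ge3$ we have $\nu=O(\log N)$, so $\Lambda$ is negligible compared with $\sqrt N$.

For $2<\gamma<3$, the $i$th largest degree is of order $(N/i)^{1/(\gamma-1)}$. Therefore

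$$\Delta\asymp N^{\frac1{\gamma-1}},\qquad\nu\asymp N^{\frac{3-\gamma}{\gamma-1}},\qquad\frac JM\asymp N^{-\left(\frac{\gamma-2}{\gamma-1}\right)^2}.$$

To evaluate $\Lambda$, group the degrees into intervals $[2^i,2^{i+1})$. Each interval contains $O(N2^{-i(\gamma-1)})$ vertices, and this order is attained when $2^i$ is below a small multiple of $\Delta$. A pair of intervals with $2^{i+j}=s$ contributes to (16) an amount of order at most

$$\frac{Ns^{3-\gamma}}{N+s},$$

with equality of orders in the range just described. This expression is of order $N^{3-\gamma}$ at $s\asymp N$ and decreases geometrically on both sides. Each value of $s$ arises from $O(\log N)$ pairs. Since $\Delta$ exceeds $\sqrt N$ by a power of $N$, the values $s\asymp N$ arise from a number of order $\log N$ of pairs in that range. Thus

$$\Lambda\asymp N^{3-\gamma}\log N,\qquad\nu=o(\Lambda).$$

Let $N_C^0(m)$ be the value predicted in [2]. The first line of (17) is proportional to $\tilde M^{-m}$, so

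$$\mathbb EN_C(m)-N_C^0(m)=-(1+o(1))\,\frac{m\lambda_H}{\mu}\,\Lambda ,$$

where $H$ is the cord of length $m$. Combining this with (12),

$$\frac{N_C^0(m)-\mathbb EN_C(m)}{\sqrt{\operatorname{Var}N_C(m)}}\asymp N^{5/2-\gamma}\log N.\tag{20}$$

This tends to infinity for $\gamma\le5/2$ and to zero for $\gamma>5/2$. For $\gamma>5/2$ the uncorrected formulas for tails and handles also have error $o(\sqrt N)$, by (17).

## VI. RESULTS AND DISCUSSION

Theorems 1 and 2 justify the use of Z-scores for chains of fixed length. Under their assumptions, the Z-score of a network drawn from the null ensemble is asymptotically standard normal, and its denominator can be computed from (9). Since $\Sigma$ is invertible, any fixed set of $d$ chain counts can be combined into the statistic

$$\frac1N(X-\mathbb EX)^{\mathsf T}\Sigma^{-1}(X-\mathbb EX),$$

whose limit is $\chi^2$ with $d$ degrees of freedom.

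An analytical mean may replace $\mathbb EX$ when its error is $o(\sqrt N)$. For the degrees of Sec. V B, the proven ranges are as follows.

| Ensemble | Statement | Range |
|---|---|---|
| Both | Gaussian law about the true mean, with explicit covariance | $\gamma>2$ |
| Correlated | Formulas of [2], Eq. (14), have error $o(\sqrt N)$ | $\gamma>7/3$ |
| Uncorrelated | Formulas of [2] have error $o(\sqrt N)$ | $\gamma>5/2$, sharp |
| Uncorrelated | Corrected formulas (17) have error $o(\sqrt N)$ | $\gamma\ge2.42$ |

The second row is the condition $\nu=o(\sqrt N)$. The last row holds because $\eta=o(\sqrt N)$ whenever $5/2-\gamma<[(\gamma-2)/(\gamma-1)]^2$. Neither of these two ranges is claimed to be sharp.

The exponent $\gamma=2.5$ considered in [2] lies just on the failing side of (20). At that exponent, a typical simple network with no structure beyond its degrees has fewer cords than the uncorrected formula predicts, by a number of standard deviations of order $\log N$. Equation (17) removes this discrepancy.

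Equation (20) also marks a limit to the extension of Janson's theorem. With a finite second moment, the mean numbers of tree components in the multigraph and in the simple graph agree to within $o(\sqrt N)$ [4]. The Gaussian law and its covariance persist for all $\gamma>2$, but this agreement fails for $\gamma\le5/2$.

## VII. CONCLUSIONS

The numbers of cords, tails and handles in large simple random networks are jointly Gaussian, with or without prescribed degree-degree correlations, and the numbers of rings are Poisson. Only the convergence of the degree distribution, of its finite mean and, in the correlated case, of three edge densities is needed, together with positivity of the densities involved. Hubs leave the form of the covariance unchanged. In the uncorrelated ensemble they act on the mean, to leading order, like $\Lambda$ additional half-edges, and this effect exceeds the fluctuations for $\gamma\le5/2$. The bound on the influence of one edge also gives Gaussian concentration for every Lipschitz measurement in the uncorrelated ensemble.

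Several questions remain open. They include chains whose length grows with $N$, degree distributions with infinite mean, and analytical means accurate to $o(\sqrt N)$ for $\gamma$ close to 2. The size of the giant component, which is not Lipschitz, is also outside the present results.
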